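\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Shortest Contractible and Separating Cycles in Surface Graphs\\ via Shortest-Path Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be an undirected graph of size $n$ with nonnegative edge weights, embedded on a surface of Euler genus $g$. We consider two problems on cycles without repeated vertices: finding (1)~a shortest contractible cycle and (2)~a shortest surface-separating cycle. The best published bound for the first problem is the $O(n^2\log n)$ time of Cabello (2010). We solve it on every surface in deterministic $O(n\log n)$ time, and in optimal $O(n)$ time if the weights are polynomially bounded integers. The second problem is NP-hard. We solve it for real weights in deterministic $2^{O(g)}n^3\log n$ time. To our knowledge, fixed-parameter tractability in $g$ alone was previously obtainable only with randomization and small integer weights. Both algorithms sort the edges $uv$ by the key $d(u)+w(uv)+d(v)$, where $d$ is the distance from at most three roots. The main ingredient of the first algorithm is that a disc whose boundary is shorter than every other cycle in it, and whose interior avoids the root, is one of the components that Kruskal's algorithm forms on the dual graph under these keys.
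\end{abstract}

\section{Introduction}

Let $G$ be a connected undirected graph with nonnegative edge weights $w$. Let $G$ be cellularly embedded on a closed surface of Euler genus $g$, orientable or not. The {\em size} $n$ of $G$ is its total number of vertices, edges, and faces. Some faces may be marked as {\em holes}, and $\Sigma$ denotes the surface that remains when an open disc is removed from each hole. A {\em cycle} is a connected subgraph in which every vertex has degree two, so cycles never repeat vertices in this paper. The weight of a subgraph or a walk is the total weight of its edges. A cycle $C$ is {\em contractible} if it can be continuously deformed to a point in $\Sigma$. It is {\em separating} if $\Sigma\setminus C$ is disconnected.
\begin{itemize}
\item
The {\em contractible-cycle problem} asks for a contractible cycle of minimum weight. The answer need not bound a face, and it need not exist. For example, if one vertex with two loops is cellularly embedded on the torus, then the facial walk is contractible but neither cycle is. Hutchinson asked whether the problem can be solved in polynomial time. Cabello~\cite{Cabello} gave an $O(n^2\log n)$-time algorithm, and we know of no later improvement. Cabello, Colin de Verdi\`ere, and Lazarus~\cite{CCL} showed that the existence of a contractible cycle can be tested in $O(n)$ time.

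\item
The {\em separating-cycle problem} asks for a separating cycle of minimum weight. Its complexity was raised by Mohar and Thomassen~\cite{MT}, and Cabello~\cite{Cabello} proved it NP-hard. Cabello et al.~\cite{CCL} proved that even testing existence is NP-complete. They also showed that finding a separating cycle with at most $k$ edges is fixed-parameter tractable in $g+k$. For unweighted $G$, the parameter $k$ can be dropped at the price of randomization, by applying the algebraic algorithm of Bentert, Drange, Fomin, Golovach, and Korhonen~\cite{Bentert} for xor-constrained shortest paths to homology labels of the edges. Weights enter that approach in unary.
\end{itemize}

This paper brings the first problem down to near-linear time and gives a deterministic fixed-parameter algorithm for the second. We work on a word RAM that can also add, subtract, and compare weights in unit time. The weights are {\em small} if they are integers bounded by a fixed polynomial in $n$. Each algorithm below also detects when no cycle of the required kind exists.

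\begin{theorem}\label{thm:contractible}
The contractible-cycle problem can be solved deterministically in $O(n\log n)$ time. If the weights are small, and in particular if $G$ is unweighted, then it can be solved deterministically in $O(n)$ time. Neither bound depends on the surface.
\end{theorem}

\begin{theorem}\label{thm:separating}
The separating-cycle problem with nonnegative real weights can be solved deterministically in $2^{O(g)}n^3\log n$ time.
\end{theorem}

\subsection*{Related work}

Shortest {\em non}-contractible and {\em non}-separating cycles are much better understood, because they satisfy the 3-path condition of Thomassen~\cite{Thomassen}. Erickson and Har-Peled~\cite{EH} found them in $O(n^2\log n)$ time, and Cabello, Chambers, and Erickson~\cite{CCE} in near-linear time for fixed genus. Our two problems are sensitive to small changes in their definitions. Finding a shortest contractible cycle becomes NP-hard if the cycle must pass through a given vertex~\cite{Cabello} or if $G$ is directed~\cite{EW}. Near-linear algorithms for fixed genus are known for shortest splitting closed walks~\cite{Splitting} and for minimum cuts~\cite{CEFN}. The curves that those algorithms find may repeat vertices or, for cuts, be disconnected.

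On the sphere, both problems ask for the girth of a planar graph, which is a minimum cut of its dual. \L\k{a}cki and Sankowski~\cite{LS} solved this case in $O(n\log\log n)$ time, and Chang and Lu~\cite{CL} solved its unweighted version in $O(n)$ time. A deterministic linear-time minimum-cut algorithm for all weighted graphs was recently announced by Gholami and Hajiaghayi~\cite{GH}. We claim no improvement for the sphere. On other surfaces, a minimum cut of the dual graph need not be a cycle.

Our tight discs (Section~\ref{sec:merge}) are extreme sets of the dual graph, a notion that comes from the work of Watanabe and Nakamura~\cite{WN} on connectivity augmentation. Cen, Li, and Panigrahi~\cite{CLP} compute all extreme sets of a graph with small weights by a Monte Carlo algorithm in near-linear time. We have not seen this connection used for contractible cycles. It would give a randomized version of Theorem~\ref{thm:contractible} for small weights, with extra logarithmic factors. Our proof does not use their algorithm.

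Several of our tools are borrowed. With one root, the key of an edge is the length of the shortest loop through that edge and the root. Erickson and Whittlesey~\cite{EWh} used these keys, with a dual maximum spanning tree and the tree--cotree decomposition of Eppstein~\cite{Eppstein}, to find a shortest system of loops. The count in Lemma~\ref{lem:good} is the usual bound on the size of a reduced cut locus~\cite{EWh,CdV}. Guessing a vertex of a cycle together with the opposite edge goes back to Horton~\cite{Horton}.

\subsection*{Technical overview and outline}

Section~\ref{sec:reduction} reduces the contractible-cycle problem to finding a lightest disc that has no two vertices of the same color and does not have a given root in its interior (Lemma~\ref{lem:feasible}). The root is put out of the way by passing to a double cover of the surface, where each disc has two disjoint copies. Section~\ref{sec:merge} observes that some optimal disc is tight, which means that its boundary is strictly lighter than every other cycle in it. It then finds such a disc among the $O(n)$ sets of faces that arise when faces are merged across edges in decreasing order of key. Section~\ref{sec:tight} shows that no tight disc is missed (Lemma~\ref{lem:cluster}). The reason is that a path through the interior of a tight disc is heavier than both boundary arcs between its ends. Section~\ref{sec:test} tests all candidates in linear total time (Lemma~\ref{lem:test}).

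Section~\ref{sec:separating} proves Theorem~\ref{thm:separating}. Let $L$ be the optimal weight. For a suitable choice of three roots, all edges but one of an optimal cycle have keys at most $L/2$. The edges with such keys either reveal an optimal cycle directly or divide the surface into regions that fall into $O(g)$ groups, none of which the optimal cycle can split. All unions of groups can then be tried. Section~\ref{sec:conclusion} lists what remains open.

\section{Reduction to finding lightest feasible discs}
\label{sec:reduction}

We replace each edge by a path of three edges, each having the weight of the replaced edge. This triples the weight of every cycle, so all graphs below may be assumed simple and to have at least one edge.

Each edge has two {\em sides}, and each vertex of degree $k$ has $k$ {\em corners}. Every side and every corner lies in a face. The {\em dual} $G^*$ is the connected multigraph on the faces of $G$ in which each edge of $G$ joins the faces on its two sides. For a set $S$ of faces, the {\em boundary} $\partial S$ is the subgraph of $G$ formed by the edges with exactly one side in $S$. An edge is {\em inner} for $S$ if both of its sides are in $S$. A vertex is {\em touched} by $S$ if at least one of its corners is in $S$, and {\em inner} if all of them are. The {\em cycle rank} of a connected multigraph is its number of edges minus its number of vertices plus one. We use three elementary facts.
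\begin{enumerate}
\item[(F1)] Every vertex has even degree in $\partial S$, since a tour around the vertex enters $S$ as often as it leaves $S$. Hence $\partial S$ is an edge-disjoint union of cycles.
\item[(F2)] If $S$ is a nonempty proper subset of the faces, then $\partial S$ is nonempty, since $G^*$ is connected.
\item[(F3)] If $F$ is a spanning forest of $G$ with $k$ trees, then deleting the edges of $F$ from $G^*$ leaves a connected multigraph of cycle rank $g+k-1$. Indeed, by (F1) and (F2), no nonempty proper set of faces has its boundary in $F$. The cycle rank follows from Euler's formula.
\end{enumerate}

A set $S$ of faces is a {\em disc} if the closure of its union is homeomorphic to a closed disc. In that case $\partial S$ is the boundary cycle of the closed disc, and the inner vertices and edges of $S$ are those in its interior. The {\em weight} of a disc $S$ is $w(\partial S)$. By the Jordan--Schoenflies theorem, every cycle in the closure of a disc $S$ is the boundary of a disc $S'\subseteq S$. A cycle is contractible if and only if it is the boundary of a disc that contains no hole~\cite{Epstein}.

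Suppose now that the vertices are colored with integers from $1$ to $n$. A disc is {\em feasible} if it contains no hole and the vertices that it touches have distinct colors. For a vertex $r$, a feasible disc is {\em $r$-feasible} if $r$ is not one of its inner vertices. Let $t(n)=n$ for small weights and $t(n)=n\log n$ otherwise.

\begin{lemma}\label{lem:feasible}
Given a vertex-colored embedded graph of size $n$ and a vertex $r$, one can in $O(t(n))$ time either correctly report that there is no $r$-feasible disc or compute a feasible disc whose weight is at most that of every $r$-feasible disc.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:contractible}]
Suppose first that $G$ has a hole or $g=0$. Give the vertices distinct colors. The contractible cycles are then exactly the boundaries of the feasible discs. If there is a hole, let $r$ be a vertex incident with it, so that every feasible disc is $r$-feasible. If there is no hole and $g=0$, let $r$ be arbitrary. Each cycle then bounds two discs, and $r$ is inner for at most one of them. In both cases every contractible cycle bounds an $r$-feasible disc, and Lemma~\ref{lem:feasible} solves the problem.

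Suppose from now on that $g\geq1$ and there is no hole. Let $T$ be a spanning tree of $G$. By (F3), $G^*$ has a cycle $Z$, possibly a loop, that uses no edge of $T$. Let $H$ be the graph with two vertices $(u,0)$ and $(u,1)$ for each vertex $u$ of $G$, both of color $u$. For each edge $uv$ of $G$ and each $i\in\{0,1\}$, let $H$ have an edge of weight $w(uv)$ that joins $(u,i)$ to $(v,1-i)$ if $uv\in Z$ and to $(v,i)$ otherwise. The two copies of $T$ are joined by the copies of any edge of $Z$, so $H$ is connected. Each facial walk of $G$ traverses edges of $Z$ either twice or not at all, so it lifts to two closed walks of $H$. Attaching a face to each lifted walk embeds $H$ on a two-sheeted covering surface of $\Sigma$. This is the standard voltage construction~\cite{GT}, and it takes $O(n)$ time. Let $\pi$ be the covering map and let $r$ be any vertex of $H$.

Let $S$ be a feasible disc of $H$. The vertices of $\partial S$ have distinct colors, so $\pi(\partial S)$ is a cycle of $G$ with the same weight. Composing $\pi$ with a contraction of $\partial S$ shows that this cycle is contractible.

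Conversely, let $C$ be a contractible cycle of $G$. The closed disc that it bounds is simply connected. Its preimage therefore consists of two disjoint closed discs, each mapped homeomorphically by $\pi$. Both are feasible and have weight $w(C)$. Since they are disjoint, at least one of them is $r$-feasible.

It follows that if Lemma~\ref{lem:feasible} returns a disc $S$ of $H$, then $\pi(\partial S)$ is a shortest contractible cycle of $G$. If it returns no disc, then $G$ has no contractible cycle.
\end{proof}

Sections~\ref{sec:merge}--\ref{sec:test} are devoted to Lemma~\ref{lem:feasible}. In them, $G$ denotes the input graph of that lemma.

\section{Candidate discs via merging faces}
\label{sec:merge}

Given a set of {\em roots}, let $d(u)$ be the distance from vertex $u$ to the nearest root. The {\em key} of an edge $uv$ is
\[
\lambda(uv)=d(u)+w(uv)+d(v).
\]
By the triangle inequality, if a walk $A$ from $a$ to $b$ traverses an edge $e$, then
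\begin{equation}\label{eq:key}
\lambda(e)\leq d(a)+w(A)+d(b).
\end{equation}
Until Section~\ref{sec:separating}, the only root is $r$.

A set of faces is a {\em cluster} if, for some number $\tau$, it is the vertex set of a component of the spanning subgraph of $G^*$ formed by the edges with keys larger than $\tau$. A disc $S$ is {\em tight} if every disc that is a proper subset of $S$ has larger weight than $S$. A {\em merge tree} is a rooted binary tree whose leaves are the faces of $G$ and in which, for each node $z$, the set $S_z$ of leaves below $z$ induces a connected subgraph of $G^*$. We derive Lemma~\ref{lem:feasible} from the next three lemmas. The first two are proved in Sections~\ref{sec:tight} and~\ref{sec:test}.

\begin{lemma}\label{lem:cluster}
Every tight disc for which $r$ is not an inner vertex is a cluster.
\end{lemma}

\begin{lemma}\label{lem:test}
Given a merge tree, one can in $O(n)$ total time compute $w(\partial S_z)$ and decide whether $S_z$ is a feasible disc, for all of its nodes $z$.
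\end{lemma}

\begin{lemma}\label{lem:tools}
Each of the following tasks can be done deterministically in linear time on a word RAM.
\begin{enumerate}
\item {\rm (Thorup~\cite{Thorup})} Compute the distances from one vertex in a connected undirected graph with positive word-size integer weights.
\item {\rm (Fredman and Willard~\cite{FW})} Compute a minimum spanning tree of a connected graph with word-size integer weights.
\item {\rm (Gabow and Tarjan~\cite{GaT})} Execute a sequence of union and find operations in which every union is along an edge of a tree given in advance.
\item {\rm (Harel and Tarjan~\cite{HT})} Preprocess a rooted tree so that lowest common ancestors can be found in $O(1)$ time each.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
We first compute the distances from $r$ and sort the edges by nonincreasing key, breaking ties arbitrarily. Dijkstra's algorithm and merge sort do this in $O(n\log n)$ time. For small weights, we instead obtain the distances by contracting the edges of weight zero and applying Lemma~\ref{lem:tools}(1). The keys are then small, and radix sort takes $O(n)$ time.

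Let $M$ be the minimum spanning tree of $G^*$ with respect to the positions of the edges in the sorted list. We start with one leaf for each face and scan the edges of $M$ in sorted order. Each edge unites the two current sets that contain its ends, and we create a common parent for the nodes of these two sets. By Lemma~\ref{lem:tools}(2) and (3), this yields a merge tree in $O(n)$ time. For every $\tau$, the edges with keys larger than $\tau$ form a prefix of the sorted list. The edges of $M$ in that prefix define the same components as the whole prefix. Hence every cluster equals $S_z$ for some node $z$.

Using Lemma~\ref{lem:test}, we return a lightest feasible disc among the sets $S_z$. If there is none, we report that no $r$-feasible disc exists.

To prove correctness, suppose that there is an $r$-feasible disc. Among the $r$-feasible discs of minimum weight, let $S$ have the fewest faces. Any disc $S'\subsetneq S$ is also $r$-feasible, because its faces, touched vertices, and inner vertices are among those of $S$. The choice of $S$ thus gives $w(\partial S')>w(\partial S)$, so $S$ is tight. By Lemma~\ref{lem:cluster}, $S$ is a cluster. It is therefore one of the sets examined, and the algorithm returns a feasible disc of weight at most $w(\partial S)$.
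\end{proof}

\section{Tight discs that avoid the root}
\label{sec:tight}

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Let $S$ be a tight disc for which $r$ is not inner, and let $C=\partial S$. Every cycle $C'\neq C$ in the closure of $S$ bounds a disc that is a proper subset of $S$. Hence
\begin{equation}\label{eq:tight}
w(C')>w(C)\quad\text{for every cycle $C'\neq C$ in the closure of $S$.}
\end{equation}

Fix a shortest-path tree rooted at $r$. Let $F$ be the set of tree edges that join the inner vertices of $S$ to their parents. All edges of $F$ are inner, since every edge incident with an inner vertex is inner. For a touched vertex $x$, let $P(x)$ be the tree path that starts at $x$, heads toward $r$, and stops at the first vertex that is not inner. Such a vertex exists because $r$ is not inner, and we call it $a(x)$. It is touched and not inner, so it lies on $C$. If $x$ is on $C$, then $a(x)=x$. We have
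\begin{equation}\label{eq:drop}
d(x)=d(a(x))+w(P(x)).
\end{equation}
The touched vertices and the edges of $F$ form a forest in which each tree contains exactly one vertex of $C$. In particular, $C$ is the only cycle of $C\cup F$. The lemma rests on two claims.

\begin{quote}
{\em Claim 1. If $e$ is an inner edge not in $F$ and $e'$ is an edge of $C$, then $\lambda(e)>\lambda(e')$.}
\end{quote}
Let $e=xy$, $a=a(x)$, and $b=a(y)$. Let $W$ be the walk from $a$ to $b$ that consists of the reverse of $P(x)$, the edge $e$, and $P(y)$. Equation~\eqref{eq:drop} gives $\lambda(e)=d(a)+w(W)+d(b)$. By~\eqref{eq:key}, it suffices to find a walk $A$ from $a$ to $b$ that traverses $e'$ and satisfies $w(A)<w(W)$.

\medskip\noindent
Case 1: $a\neq b$. The paths $P(x)$ and $P(y)$ lie in different trees of the forest. So $W$ is a path whose edges and internal vertices are all inner. Split $C$ at $a$ and $b$ into two paths $A$ and $B$, with $e'$ on $A$. Then $W\cup B$ is a cycle other than $C$ in the closure of $S$. By~\eqref{eq:tight}, $w(W)+w(B)>w(A)+w(B)$, so $w(A)<w(W)$.

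\medskip\noindent
Case 2: $a=b$. The vertices $x$ and $y$ lie in the same tree of the forest. Since $e\notin F$, the edge $e$ closes a cycle $C'$ with this tree. All edges of $C'$ are inner and belong to $W$. By~\eqref{eq:tight}, $w(W)\geq w(C')>w(C)$. Let $A$ be the walk that goes once around $C$ from $a$ to $a$. This proves Claim~1.

\begin{quote}
{\em Claim 2. The inner edges not in $F$ connect all faces of $S$ in $G^*$.}
\end{quote}
Suppose not. Then $S$ can be partitioned into nonempty sets $S_1$ and $S_2$ such that every edge with one side in each of them belongs to $F$. Both $\partial S_1$ and $\partial S_2$ are then subgraphs of $C\cup F$. By (F1) and (F2), each of them is a nonempty edge-disjoint union of cycles. Since $C$ is the only cycle of $C\cup F$, we get $\partial S_1=\partial S_2=C$. But an edge of $C$ has only one side in $S$, so it cannot belong to both boundaries. This proves Claim~2.

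\medskip
Let $\tau$ be the largest key of an edge of $C$. By the two claims, the edges with keys larger than $\tau$ connect all faces of $S$ in $G^*$. The edges that leave $S$ in $G^*$ are those of $C$, and their keys are at most $\tau$. Hence $S$ is a cluster.
\end{proof}

\section{Recognizing the feasible discs of a merge tree}
\label{sec:test}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
Let $S$ be a nonempty set of faces that induces a connected subgraph of $G^*$. Define the following counts for $S$:
\begin{itemize}
\item $f$ is the number of faces in $S$, and $h$ is the number of holes in $S$;
\item $m$ is the number of inner edges, and $b$ is the number of edges of $\partial S$;
\item $i$ is the number of inner vertices;
\item $c$ is the number of distinct colors of touched vertices.
\end{itemize}
We claim that $S$ is a feasible disc if and only if
\begin{equation}\label{eq:test}
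h=0,\qquad b>0,\qquad c=i+b,\qquad i-m+f=1.
\end{equation}

Let $p$ be the number of vertices that are touched but not inner. These are exactly the vertices of $\partial S$. Each has degree at least two in $\partial S$, so $p\leq b$. Therefore
\[
c\leq i+p\leq i+b .
\]
The first inequality is an equality if and only if the touched vertices have distinct colors. The second is an equality if and only if every vertex of $\partial S$ has degree two in $\partial S$. The latter condition says that the corners in $S$ are consecutive around each such vertex, that is, the closure of $S$ is a surface with boundary $\partial S$. This surface is compact and connected, and its Euler characteristic is
\[
(i+p)-(m+b)+f=i-m+f .
\]
A compact connected surface with nonempty boundary is a closed disc if and only if its Euler characteristic is $1$. The claim follows.

It remains to compute the six counts and the boundary weight for every set $S_z$. For each of these seven quantities, we place charges on the nodes of the merge tree so that the quantity for $S_z$ is the total charge in the subtree of $z$. We write $\mathrm{lca}$ for the lowest common ancestor.
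\begin{itemize}
\item For $f$ and $h$, each face or hole, respectively, puts charge $1$ on its own leaf.
\item For $m$, an edge with sides in the faces $\alpha$ and $\beta$ puts charge $1$ on $\mathrm{lca}(\alpha,\beta)$.
\item For $b$, that edge adds $1$ at $\alpha$, adds $1$ at $\beta$, and adds $-2$ at $\mathrm{lca}(\alpha,\beta)$. For $w(\partial S_z)$, these three charges are multiplied by the weight of the edge.
\item For $i$, each vertex puts charge $1$ on the lowest common ancestor of all faces around it.
\item For $c$, we use the method of Hui~\cite{Hui}. For each color, let $\alpha_1,\ldots,\alpha_k$ be the faces that have a corner at a vertex of that color, in the left-to-right order of the leaves. The color adds $1$ at each $\alpha_j$ and adds $-1$ at each $\mathrm{lca}(\alpha_j,\alpha_{j+1})$. The faces of this list that lie below $z$ are consecutive in the list. So the color contributes $1$ to the subtree of $z$ if there is such a face, and $0$ otherwise.
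\end{itemize}
The lists for all colors are built in $O(n)$ time by scanning the leaves from left to right and visiting the corners of each face. By Lemma~\ref{lem:tools}(4), all charges are placed in $O(n)$ time. One bottom-up pass then computes the subtree sums and checks~\eqref{eq:test} at every node.
\end{proof}

\section{Separating cycles via three roots}
\label{sec:separating}

We turn to Theorem~\ref{thm:separating}. Holes do not affect which cycles are separating, so we ignore them. A cycle $C$ is separating if and only if $C=\partial S$ for some set $S$ of faces. Indeed, if $C=\partial S$, then $C$ separates $S$ from the other faces. If $C$ is separating and $S$ consists of the faces in one component of its complement, then $\partial S\subseteq C$, and (F1) and (F2) give $\partial S=C$.

Let $v$ be a vertex and let $e_0$ be an edge. A cycle $C$ through $v$ and $e_0$ is {\em $(v,e_0)$-balanced} if $v$ splits the path $C-e_0$ into two paths of weight at most $w(C)/2$ each. One of the two paths may be a single vertex.

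\begin{lemma}\label{lem:balanced}
Given $v$ and $e_0$, one can in $O(n\log n+32^g n)$ time compute at most two separating cycles with the following property. If some shortest separating cycle of $G$ is $(v,e_0)$-balanced, then one of the computed cycles is a shortest separating cycle of $G$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:separating}]
Let $C$ be any cycle and let $v$ be a vertex of $C$. List the vertices of $C$ in cyclic order starting from $v$. Let $x$ be the last one that is reached along $C$ within weight $w(C)/2$, and let $e_0=xy$ be the next edge of $C$. Either $y=v$, or the remaining path from $y$ to $v$ has weight less than $w(C)/2$. So $C$ is $(v,e_0)$-balanced. We apply Lemma~\ref{lem:balanced} to all $O(n^2)$ pairs $(v,e_0)$ and return the lightest cycle found. If no cycle is found, then $G$ has no separating cycle. The running time is $O(n^3\log n+32^gn^3)$.
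\end{proof}

Regions and bad indices are introduced in \S\ref{sub:regions}. The search at an index that is not bad is given in \S\ref{sub:groups}. The two are combined in \S\ref{sub:proof}.

\subsection{Regions and bad indices}
\label{sub:regions}

Let $e_0=xy$. Define distances and keys with respect to the set of roots $\{v,x,y\}$. Let $F$ be a spanning shortest-path forest in which each tree contains exactly one root. Then $F$ has at most three trees, and $e_0\notin F$. Let $e_1,\ldots,e_q$ be the other edges outside $F$, in nondecreasing order of key. For $0\leq j\leq q$, let
\[
U_j=F\cup\{e_0,e_1,\ldots,e_j\}.
\]
A {\em $j$-region} is the set of faces in a component of the multigraph obtained from $G^*$ by deleting the edges of $U_j$. The boundary of a $j$-region is a subgraph of $U_j$. The {\em degree} of a $j$-region $X$ is the number of edges of $\partial X$ outside $F$. We call $X$ {\em plain} if its degree is one or two and $e_0\notin\partial X$.

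An index $j$ is {\em bad} if the boundary of some plain $j$-region is a single cycle. Index $0$ is not bad, since no $0$-region is plain. Each edge lies on the boundaries of at most two $j$-regions. So in $O(n)$ time we can compute all $j$-regions, test whether $j$ is bad, and obtain such a cycle if it is.

\begin{lemma}\label{lem:bad}
If $X$ is a plain $j$-region and $\partial X$ is a cycle, then $\partial X$ is a separating cycle of weight at most $2\lambda(e_j)$.
\end{lemma}

\begin{proof}
The cycle is separating because it is the boundary of a set of faces. For an edge $e$ outside $F$, let $W(e)$ be the sum modulo $2$ of $e$ and the two paths of $F$ from the ends of $e$ to their roots. Then $w(W(e))\leq\lambda(e)$, and only roots can have odd degree in $W(e)$.

Let $Y$ be the sum modulo $2$ of $\partial X$ and the edge sets $W(e)$, where $e$ ranges over the one or two edges of $\partial X$ outside $F$. Then $Y\subseteq F$, and only roots can have odd degree in $Y$. A nonempty set of edges of $F$ has two vertices of degree one in the same tree of $F$, but each tree has only one root. So $Y$ is empty, and $\partial X$ is the sum of at most two sets $W(e)$. Each of these edges $e$ is among $e_1,\ldots,e_j$, so its key is at most $\lambda(e_j)$.
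\end{proof}

\subsection{Grouping the regions}
\label{sub:groups}

\begin{lemma}\label{lem:good}
If $j$ is not bad, then one can in $O(32^gn)$ time find a lightest cycle among the separating cycles of $U_j$ that contain $e_0$, or report that there is none.
\end{lemma}

\begin{proof}
Let $C=\partial S$ be a separating cycle of $G$ with $e_0\in C\subseteq U_j$. No edge outside $U_j$ leaves $S$ in $G^*$, so $S$ is a union of $j$-regions. If both sides of $e_0$ lie in the same $j$-region, then no such $C$ exists, and we are done. Assume that they lie in different $j$-regions.

Let $\Gamma$ be the multigraph whose nodes are the $j$-regions and whose edges are those of $e_0,\ldots,e_j$ that have their sides in different $j$-regions. The degree of a $j$-region is its degree in $\Gamma$. The multigraph $\Gamma$ is obtained from $G^*$ by deleting the edges of $F$, contracting the edges outside $U_j$, and deleting loops. By (F3), $\Gamma$ is connected and its cycle rank $\mu$ is at most $g+2$.

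Let $X$ be a plain $j$-region. By (F1), $\partial X$ is an edge-disjoint union of cycles. There are at least two of them, because $j$ is not bad. Each of them contains an edge outside the forest $F$. Hence $X$ has degree exactly two, and $\partial X$ consists of two cycles that each contain exactly one edge outside $F$. In other words, for each edge $e$ of $\Gamma$ at $X$, the graph $F\cup\{e\}$ has a unique cycle $B(e)$, and $B(e)\subseteq\partial X$.

\begin{quote}
{\em Claim. If plain $j$-regions $X$ and $X'$ are adjacent in $\Gamma$, then $S$ contains both of them or neither.}
\end{quote}
Let $e$ be an edge of $\Gamma$ that joins $X$ and $X'$. The cycle $B(e)$ is contained in both $\partial X$ and $\partial X'$. So every edge of $B(e)$ has one side in $X$ and the other in $X'$. If $S$ contained exactly one of $X$ and $X'$, then $B(e)\subseteq\partial S=C$, and so $C=B(e)$. This is impossible, since $C$ contains $e_0$ and $B(e)$ does not. The claim is proved.

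Call a component of the subgraph of $\Gamma$ induced by the plain nodes a {\em chain}. Let a {\em group} be either a single non-plain $j$-region or the union of the $j$-regions in one chain. By the claim, $S$ is a union of groups.

We now count the groups. Every node of $\Gamma$ has positive degree. So a non-plain node is one of the two ends of $e_0$ or has degree at least three. The sum of $\deg(X)-2$ over all nodes $X$ of $\Gamma$ is $2\mu-2$. Only the two ends of $e_0$ can contribute negative terms, and each contributes at least $-1$. Hence at most $2\mu$ nodes have degree at least three, and the number $p$ of non-plain nodes is at most $2\mu+2$.

Plain nodes have degree two, $\Gamma$ is connected, and $p\geq2$. So each chain is a path that is attached to non-plain nodes by one edge at each end. Replace each chain, together with these two edges, by a single edge, which may be a loop. The result is a connected multigraph with $p$ nodes and cycle rank $\mu$, so it has $p-1+\mu$ edges. There are therefore at most $3\mu+1$ chains, and at most
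\[
(2\mu+2)+(3\mu+1)\leq 5g+13
\]
groups in all.

The groups can be computed in $O(n)$ time. For each of the at most $2^{5g+13}$ unions $S$ of groups, we compute $\partial S$ in $O(n)$ time and test whether it is a cycle that contains $e_0$. Every cycle that passes the test is a separating cycle contained in $U_j$. We return the lightest one.
\end{proof}

\subsection{Proving Lemma~\ref{lem:balanced}}
\label{sub:proof}

\begin{proof}[Proof of Lemma~\ref{lem:balanced}]
The forest $F$ and the order $e_1,\ldots,e_q$ are computed in $O(n\log n)$ time. We then look for an index $j$ such that $j$ is not bad and either $j=q$ or $j+1$ is bad. Badness need not be monotone, but bisection still finds such an index. We start with the lower end $0$ and the upper end $q+1$. We test the midpoint, and let it replace the upper end if it is bad and the lower end otherwise. When the two ends are consecutive, the lower end is the desired index. This takes $O(\log n)$ tests of $O(n)$ time each.

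We output the cycle $C_1$ that Lemma~\ref{lem:good} finds for $j$, if there is one. If $j<q$, we also output a cycle $C_2$ that witnesses that $j+1$ is bad. By Lemma~\ref{lem:bad}, $C_2$ is separating and $w(C_2)\leq2\lambda(e_{j+1})$.

Suppose that a shortest separating cycle $C$ is $(v,e_0)$-balanced, and let $L=w(C)$. Every edge $e\neq e_0$ of $C$ lies on a path of weight at most $L/2$ between two roots. So $\lambda(e)\leq L/2$ by~\eqref{eq:key}.

If $j<q$ and $w(C_2)=L$, then $C_2$ is a shortest separating cycle. If $j<q$ and $w(C_2)>L$, then $\lambda(e_{j+1})>L/2$. In this case $C$ contains none of $e_{j+1},\ldots,e_q$, and so $C\subseteq U_j$. If $j=q$, then $C\subseteq U_j$ holds trivially. Whenever $C\subseteq U_j$, Lemma~\ref{lem:good} guarantees that $C_1$ exists and $w(C_1)\leq L$. Thus one of the cycles that we output is a shortest separating cycle.
\end{proof}

\section{Concluding remarks}
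\label{sec:conclusion}

We have shown that a shortest contractible cycle can be found with one shortest-path computation, one sort, and linear additional work. This is optimal for small weights. For real weights a factor of $\log n$ remains, and we do not know whether it can be removed. The proof of Lemma~\ref{lem:feasible} finds an optimal disc in the merge tree only because feasibility is inherited by smaller discs. So that lemma also accommodates other inherited conditions that can be tested by subtree sums, such as an upper bound on the number of enclosed faces.

For separating cycles, the NP-hardness of the problem rules out a polynomial dependence on both $g$ and $n$ unless $\mathrm{P}=\mathrm{NP}$. We have no reason to think that the factor $n^3$ is necessary, and a bound of $2^{O(g)}n\log n$ is a natural goal. Our method does not find a shortest cycle that is both separating and non-contractible, because the cycle supplied by Lemma~\ref{lem:bad} may be contractible.

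\begin{thebibliography}{99}

\bibitem{Bentert}
M.~Bentert, P.~G. Drange, F.~V. Fomin, P.~A. Golovach, and T.~Korhonen.
Two-sets cut-uncut on planar graphs.
In {\em Proc. 51st ICALP}, 2024.

\bibitem{Cabello}
S.~Cabello.
Finding shortest contractible and shortest separating cycles in embedded graphs.
{\em ACM Transactions on Algorithms}, 6(2), 2010.

\bibitem{CCE}
S.~Cabello, E.~W. Chambers, and J.~Erickson.
Multiple-source shortest paths in embedded graphs.
{\em SIAM Journal on Computing}, 42(4), 2013.

\bibitem{CCL}
S.~Cabello, \'E.~Colin de Verdi\`ere, and F.~Lazarus.
Finding cycles with topological properties in embedded graphs.
{\em SIAM Journal on Discrete Mathematics}, 25(4), 2011.

\bibitem{CLP}
R.~Cen, J.~Li, and D.~Panigrahi.
Edge connectivity augmentation in near-linear time.
In {\em Proc. 54th STOC}, 2022. arXiv:2205.04636.

\bibitem{Splitting}
E.~W. Chambers, \'E.~Colin de Verdi\`ere, J.~Erickson, F.~Lazarus, and K.~Whittlesey.
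Splitting (complicated) surfaces is hard.
{\em Computational Geometry}, 41(1--2), 2008.

\bibitem{CEFN}
E.~W. Chambers, J.~Erickson, K.~Fox, and A.~Nayyeri.
Minimum cuts in surface graphs.
{\em SIAM Journal on Computing}, 52(1), 2023.

\bibitem{CL}
H.-C. Chang and H.-I. Lu.
Computing the girth of a planar graph in linear time.
{\em SIAM Journal on Computing}, 42(3), 2013.

\bibitem{CdV}
\'E.~Colin de Verdi\`ere.
Shortest cut graph of a surface with prescribed vertex set.
In {\em Proc. 18th ESA}, 2010.

\bibitem{Eppstein}
D.~Eppstein.
Dynamic generators of topologically embedded graphs.
In {\em Proc. 14th SODA}, 2003.

\bibitem{Epstein}
D.~B.~A. Epstein.
Curves on 2-manifolds and isotopies.
{\em Acta Mathematica}, 115, 1966.

\bibitem{EH}
J.~Erickson and S.~Har-Peled.
Optimally cutting a surface into a disk.
{\em Discrete \& Computational Geometry}, 31(1), 2004.

\bibitem{EW}
J.~Erickson and Y.~Wang.
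Topologically trivial closed walks in directed surface graphs.
{\em Discrete \& Computational Geometry}, 64, 2020. arXiv:1812.01564.

\bibitem{EWh}
J.~Erickson and K.~Whittlesey.
Greedy optimal homotopy and homology generators.
In {\em Proc. 16th SODA}, 2005.

\bibitem{FW}
M.~L. Fredman and D.~E. Willard.
Trans-dichotomous algorithms for minimum spanning trees and shortest paths.
{\em Journal of Computer and System Sciences}, 48(3), 1994.

\bibitem{GaT}
H.~N. Gabow and R.~E. Tarjan.
A linear-time algorithm for a special case of disjoint set union.
{\em Journal of Computer and System Sciences}, 30(2), 1985.

\bibitem{GH}
I.~Gholami and M.~Hajiaghayi.
Linear minimum cut and near-linear single-source shortest paths.
arXiv:2611.34911, 2026.

\bibitem{GT}
J.~L. Gross and T.~W. Tucker.
{\em Topological Graph Theory}.
Wiley, 1987.

\bibitem{HT}
D.~Harel and R.~E. Tarjan.
Fast algorithms for finding nearest common ancestors.
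{\em SIAM Journal on Computing}, 13(2), 1984.

\bibitem{Horton}
J.~D. Horton.
A polynomial-time algorithm to find the shortest cycle basis of a graph.
{\em SIAM Journal on Computing}, 16(2), 1987.

\bibitem{Hui}
L.~C.~K. Hui.
Color set size problem with applications to string matching.
In {\em Proc. 3rd CPM}, 1992.

\bibitem{LS}
J.~\L\k{a}cki and P.~Sankowski.
Min-cuts and shortest cycles in planar graphs in $O(n\log\log n)$ time.
In {\em Proc. 19th ESA}, 2011.

\bibitem{MT}
B.~Mohar and C.~Thomassen.
{\em Graphs on Surfaces}.
Johns Hopkins University Press, 2001.

\bibitem{Thomassen}
C.~Thomassen.
Embeddings of graphs with no short noncontractible cycles.
{\em Journal of Combinatorial Theory, Series B}, 48(2), 1990.

\bibitem{Thorup}
M.~Thorup.
Undirected single-source shortest paths with positive integer weights in linear time.
{\em Journal of the ACM}, 46(3), 1999.

\bibitem{WN}
T.~Watanabe and A.~Nakamura.
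Edge-connectivity augmentation problems.
{\em Journal of Computer and System Sciences}, 35(1), 1987.

\end{thebibliography}
\end{document}
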